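\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Deformed invariants for Legendrian links in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We associate differential graded algebras to every Legendrian link in a universally tight lens space $L(p,q)$. They are read off from a grid diagram by a quadratic formula, have integer coefficients, and carry one deformation parameter for each nontrivial element of $\pi_1(L(p,q))$. Setting the parameters to zero and truncating recovers the DGAs of Licata and of Licata and Sabloff. The deformed algebra separates arbitrarily large families of primitive knots with the same classical invariants and Legendrian isotopic lifts to $S^3$. It also separates families for which the Licata--Sabloff algebra of every linear Seifert fibration is acyclic.
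\end{abstract}

\section{Introduction}

A Legendrian knot in a lens space can be studied through its lift to $S^3$, but lifting loses information. A knot which is not a stabilization may lift to one which is. In that case any differential graded algebra (DGA) obtained as a quotient of the algebra of the lift is acyclic.

Chekanov's DGA for knots in $\R^3$ \cite{C} was extended to circle bundles by Sabloff \cite{S}. Licata \cite{L1} used the lift to $S^3$ to define a DGA over $\Z_2$ for primitive knots in $L(p,q)$, $q\neq1$, that is, for knots generating the first homology. Licata and Sabloff \cite{LS} generalized this to all knots in contact Seifert fibered spaces. Their theory gives a knot $K\subset L(p,q)$ a low-energy algebra $\LL^u(K)$ for each rational direction $u$ of a linear Reeb flow, and Licata's invariant is the one belonging to the Hopf flow. These algebras are used to distinguish knots in \cite{LS} and \cite{DS}.

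Here we show that all of them are specializations of a $(p-1)$-parameter family of invariants. Lift a grid diagram for a Legendrian link to the plane, where it is periodic under a lattice $\Lambda$. Our algebra $\A_\infty$ has a generator $a_{PQ}$ for each pair of markings, up to translation, with $P$ strictly northeast of $Q$. Its differential is
\[
\partial a_{PQ}=\pm\Big(\sum_R d_{PR}\,d_{RQ}-x_{P-Q}\Big).
\]
The sum runs over the markings in the rectangle spanned by $P$ and $Q$, and each $d$ is a generator, a unit or zero. The parameters $x_v$ are indexed by the $p-1$ points of $\Lambda$ in the open unit square. The ground ring is $\RR=\Z[x_v][t_i^{\pm1}]$, with one $t_i$ for each component. Restricting the vector $P-Q$ gives finitely generated subalgebras $\A_1\subset\A_2\subset\cdots$ which exhaust $\A_\infty$, and also a subalgebra $\A^u$ for each positive vector $u\in\Lambda$.

\begin{theorem}\label{thm:main}
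For every oriented Legendrian link in $L(p,q)$, the stable isomorphism types of $\A_\infty$ and $\A^u$, and the stable tame isomorphism types of the $\A_N$, are Legendrian isotopy invariants over $\RR$.
\end{theorem}

\begin{theorem}\label{thm:compare}
Let $K$ be a knot and let $u$ be primitive in $\Lambda$. After setting $x_v=0$ and $t=1$ and reducing modulo two, $\A^u(K)$ is stably isomorphic to $\LL^u(K)$.
\end{theorem}

We verify that gradings correspond in Theorem~\ref{thm:compare} when $K$ is primitive. For other knots the statement is meant without gradings. The last theorem shows that the deformation carries new information.

\begin{theorem}\label{thm:examples}
Let $n\geq2$. In each of the following cases $L(p,q)$ contains $n$ primitive Legendrian knots which are smoothly isotopic, have the same rational classical invariants, and are pairwise distinguished by $\A_\infty$.
\begin{enumerate}
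\item $0<q<p-1$ and $(p,q)\neq(3,1)$. Here the lifts of the knots to $S^3$ are all Legendrian isotopic.
\item $p=qq'-1$, where $q,q'\geq4$ are even and $\gcd(q+1,q'+1)=1$. Here $\LL^u$ is acyclic for each of the knots and every $u$.
\end{enumerate}
\end{theorem}

The second case covers infinitely many lens spaces, beginning with $L(23,4)$.

Several ideas come from elsewhere. Differentials of the form $\partial A=A^2$ appear in the work of Sivek \cite{Si} and of Ekholm and Ng \cite{EN}. The proof of Theorem~\ref{thm:compare} counts polygons with one side on a reference curve, which is how Cho, Hong and Lau \cite{CHL} produce matrix factorizations. The parameters are modeled on the twisted sector terms in the potentials of Cho and Poddar \cite{CP}. One expects them to correspond to the closed Reeb orbit variables of \cite{EGH}, but we neither prove nor use this. As in \cite{LS} and \cite{DS}, our examples are connected sums with twist knots. Theorem~\ref{thm:examples} measures the strength of the DGA, and we do not claim that its knots are beyond the reach of the convex surface methods of \cite{EH}.

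Two limitations should be noted. We treat only the universally tight contact structure. Also, stable isomorphism permits countably many stabilizations, so Theorems~\ref{thm:main} and \ref{thm:compare} recover the invariance of $\LL^u$ up to a coarser relation than the one in \cite{L1} and \cite{LS}. This relation still preserves homology, the existence of augmentations, and linearized homology.

The algebras are defined in Section~\ref{sect:invt}, and the three theorems are proved in Sections~\ref{sect:mainpf}, \ref{sect:comparepf} and \ref{sect:ex}.

\section{Background}

\subsection{Lens spaces}

Let $0\leq q<p$ be coprime, with $p=1$ allowed. Write the coordinates on $\mathbb{C}^2$ as $w_j=\sqrt{\rho_j}\,e^{2\pi is_j}$. Then $L(p,q)$ is the quotient of $S^3$ by the translation of $(s_1,s_2)$ through $(1/p,q/p)$, and its contact structure is the kernel of $\alpha=\rho_1\,ds_1+\rho_2\,ds_2$. The complement of the two cores $\rho_j=0$ is foliated by copies of the torus $\R^2/\Lambda$, where
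\[
\Lambda=\Z^2+\Z\,(1/p,q/p).
\]
The standard basis vectors $e_1,e_2$ are primitive in $\Lambda$. For $P,Q\in\R^2$ we write $P\geq Q$ if both coordinates of $P-Q$ are nonnegative, and $P\gg Q$ if both are positive.

\subsection{Grid diagrams}

\begin{definition}
A \textit{grid diagram} $G$ is a pair of disjoint $\Lambda$-invariant sets $\XX,\OO\subset\R^2$ of \textit{markings}, finite modulo $\Lambda$, with the following property. Every horizontal line through a marking (a \textit{row}) meets each of $\XX$ and $\OO$ in one $\Z e_1$-orbit, and every vertical line through a marking (a \textit{column}) meets each in one $\Z e_2$-orbit. The \textit{grid number} is $|\XX/\Lambda|$.
\end{definition}

A marking $P$ determines the Legendrian arc $(s_1,s_2)=P$ from one core to the other. The two arcs of a row meet on $\rho_1=0$, and those of a column meet on $\rho_2=0$. Smoothing their union gives a Legendrian link $K_G$. Its front on $\R^2/\Lambda$ is obtained by joining $\OO$ to $\XX$ in each row and $\XX$ to $\OO$ in each column, rounding northeast and southwest corners, and turning the other corners into cusps. Either of the two possible segments may be used in each row or column.

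Rows and columns may always be slid without changing their order. There are two further moves, both performed $\Lambda$-equivariantly.
\begin{itemize}
\item A \textit{commutation} exchanges two adjacent rows or columns. When the two lines are superposed, their markings must be distinct and must not alternate.
\item A \textit{grid stabilization} replaces a marking by three corners of a tiny square. The northwest and southeast corners have the type of the old marking, and the third corner has the opposite type.
\end{itemize}

\begin{theorem}[Baker--Grigsby {\cite[Sections 4 and 5]{BG}}]\label{thm:BG}
Every oriented Legendrian link in $L(p,q)$ is Legendrian isotopic to some $K_G$. Two diagrams give Legendrian isotopic links if and only if they are related by these moves and their inverses.
\end{theorem}

A \textit{planar diagram} is a finite set of markings with one of each type in every occupied row and column. Shrinking it and repeating it periodically gives a grid diagram for $p=1$. Every Legendrian knot in $S^3$ arises in this way.

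\section{Differential graded algebras}

\subsection{Equivalence}

A \textit{semi-free} DGA is a tensor algebra on a countable set of homogeneous generators, with a differential of degree $-1$ satisfying the signed Leibniz rule. The ground ring is commutative, central and concentrated in even degrees. A DGA is \textit{acyclic} if $1$ is a boundary.

A \textit{stabilization} adjoins at most countably many pairs of generators $s,s'$ with $\partial s=s'$. Two DGAs are \textit{stably isomorphic} if they have isomorphic stabilizations. Finitely generated DGAs are \textit{stably tame isomorphic} if the stabilizations can be taken finite and the isomorphism can be taken to be a composition of elementary ones. An elementary isomorphism multiplies one generator by a unit and adds a polynomial in the others.

An \textit{augmentation} is a graded DGA map to a field. The existence of augmentations, and the set of their linearized homologies $LH_*$ \cite{C}, are preserved by stable isomorphism.

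Call a DGA \textit{layered} if its generators are divided into layers, indexed by a well-ordered set and spanning modules $L_i$, so that for $a\in L_i$
\[
\partial a=\partial_0a+(\text{a polynomial in earlier layers}),\qquad\partial_0a\in L_i.
\]
Each $(L_i,\partial_0)$ is then a complex. A DGA map $\phi$ is \textit{layered} if it has the same form, with linear parts $\phi_0:L_i\to L_i'$. Layers may be empty. The next lemma is a version of Chekanov's cancellation argument \cite{C}.

\begin{lemma}\label{lem:layers}
Let $\phi:\A\to\A'$ be a layered map. Assume that the ground ring is a field, or else that all $\partial_0$ and $\phi_0$ are integer matrices and that the following hypothesis holds over $\Z$. Suppose that every $\phi_0$ is a split injection with acyclic cokernel, or that every $\phi_0$ is a surjection with acyclic kernel. Then $\A$ and $\A'$ are stably isomorphic. If both are finitely generated, they are stably tame isomorphic.
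\end{lemma}

\begin{proof}
Consider first a layered DGA $\B$ with $L_i=C_i\oplus S_i\oplus\partial_0S_i$, where $C_i$ is a subcomplex and $\partial_0$ is injective on $S_i$. We claim that $\B$ is a stabilization of $\B/(S,\partial S)$, which has layers $C_i$.

Suppose inductively that the subalgebra on the layers before $i$ has been written as a stabilization of a sub-DGA $\mathcal{C}$. Let $\tau$ be the projection to $\mathcal{C}$, and let $H$ be the usual homotopy with $1-\tau=\partial H+H\partial$. For $s\in S_i$, replace the generator $\partial_0s$ by $\partial s$. For $c\in C_i$, write $\partial c=\partial_0c+w(c)$ and replace $c$ by $c'=c-Hw(c)$. Since $\partial w(c)=-w(\partial_0c)$, we have
\[
\partial c'=(\partial_0c)'+\tau w(c).
\]
Thus $\mathcal{C}$ and the $c'$ generate a sub-DGA, and the claim follows by induction.

An acyclic complex of vector spaces or free abelian groups has the form $S\oplus\partial_0S$. In the injective case, apply the claim to $\A'$ with $C_i=\phi_0(L_i)$. The map $\A\to\A'/(S,\partial S)$ has bijective linear parts, so it is an isomorphism.

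In the surjective case the kernel $S_i\oplus\partial_0S_i$ is contractible and hence has a complementary subcomplex. The map $\phi$ is onto on the earlier layers, so after subtracting earlier terms from the generators of $S_i$ we may assume $\phi(S_i)=0$. Then $\A/(S,\partial S)\to\A'$ is an isomorphism.

Each change of generators was either triangular or linear over $\Z$ or a field. In the finitely generated case such changes are tame.
\end{proof}

\subsection{The low-energy algebra}\label{sect:LS}

We use the formulation of \cite{LS}, with its coefficient variable set to $1$. Let $u=(u_1,u_2)\gg0$ be primitive in $\Lambda$, and identify $S^3$ radially with the ellipsoid $u_1\rho_1+u_2\rho_2=1$. The Reeb flow of $\alpha$ then translates $(s_1,s_2)$ with velocity $u$. Its regular orbits in $L(p,q)$ have length $1$. The orbit space $\Sigma$ is a sphere with at most two cone points, and $d\alpha$ descends to an area form on it. The Hopf flow is the case $u=(1,1)/\gcd(p,q-1)$.

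Let $\Gamma\subset\Sigma$ be the projection of a generic Legendrian knot $K$. Over each crossing lie two Reeb chords whose lengths $\ell$ sum to $1$. These chords freely generate $\LL^u(K)$ over $\Z_2$.

A \textit{polygon} is an orientation-preserving immersion of a disc in $\Sigma$ with boundary on $\Gamma$ and convex corners. Near a cone point, this means that it lifts locally to an immersion in the uniformizing chart. Traverse the boundary counterclockwise. At a corner, the chord running from the incoming strand to the outgoing strand is the \textit{positive label}, and the other chord is the \textit{negative label}. Suppose that one corner has positive label $b$ and the subsequent corners have negative labels $b_1,\dots,b_k$. Then
\begin{equation}\label{eq:defect}
\text{area}+\ell(b_1)+\dots+\ell(b_k)-\ell(b)
\end{equation}
is an integer, the negative of the defect in \cite{LS}. It is nonnegative because $\ell(b)<1$. The differential $\partial b$ is the sum of the words $b_1\cdots b_k$ over the polygons for which \eqref{eq:defect} vanishes.

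\section{Invariants for Legendrian links in lens spaces}\label{sect:invt}

\subsection{The DGA of a grid diagram}

Let $G$ be a grid diagram whose $i$th component has grid number $n_i$, and put
\[
\RR=\Z\big[x_v:v\in\Lambda\cap(0,1)^2\big]\big[t_i^{\pm1}\big].
\]
We set $x_v=0$ for all other $v\gg0$.

An \textit{edge} is a pair $(P,Q)$ in which $Q$ is the nearest marking to the left of $P$ in its row, or the nearest below $P$ in its column. Horizontal edges with $P\in\OO$ and vertical edges with $P\in\XX$ are \textit{forward}. Give the edges $\Lambda$-invariant \textit{weights} $w(P,Q)$, each a signed monomial in the $t_i$, subject to two conditions:
\begin{itemize}
\item consecutive edges in a row or column have inverse weights;
\item the weights of the $2n_i$ forward edges of the $i$th component have product $(-1)^{n_i}t_i$.
\end{itemize}

The grading group $\GG$ is the quotient of $\Z\oplus\Lambda$ by the relations $[e_1]=[e_2]=2$, where $[v]$ denotes the class of $v\in\Lambda$. Every $[v]$ is declared even. Put $|x_v|=[v]-2$ and $|t_i|=[\nu_i]-2n_i$, where $\nu_i\in\Lambda$ is the sum of $P-Q$ over the forward edges of the $i$th component. By the choice of $|t_i|$ there is a \textit{potential} $\mu:\XX\cup\OO\to\GG$, odd on $\XX$ and even on $\OO$, such that
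\[
\mu(P+v)=\mu(P)+[v],\qquad|w(P,Q)|=\mu(P)-\mu(Q)-1.
\]
It is unique up to an even constant on each component. As usual, the grading for a link depends on these constants, and they are carried along by an isotopy.

\begin{definition}
The algebra $\A_\infty(G)$ is freely generated over $\RR$ by symbols $a_{PQ}$ of degree $\mu(P)-\mu(Q)-1$, one for each $\Lambda$-orbit of pairs of markings with $P\gg Q$. Let $d_{PQ}$ be $a_{PQ}$ if $P\gg Q$, let it be $w(P,Q)$ if $(P,Q)$ is an edge, and let it be zero otherwise. Then
\begin{equation}\label{eq:diff}
\partial a_{PQ}=(-1)^{\mu(P)}\Big(\sum_{P\geq R\geq Q}d_{PR}\,d_{RQ}-x_{P-Q}\Big).
\end{equation}
\end{definition}

It is convenient to use formal monomials $Z^v$, $v\geq0$. Let $D$ be the square matrix, indexed by the markings modulo $\Lambda$, whose $(P,Q)$ entry is $\sum_{Q'\in Q+\Lambda}d_{PQ'}Z^{P-Q'}$. Let $\sigma$ be the diagonal matrix with entries $(-1)^{\mu(P)}$, and put
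\[
W=Z^{e_1}+Z^{e_2}+\sum_vx_vZ^v.
\]
By the first condition on the weights, $D^2-W$ has no terms with exponent on a coordinate axis. Hence \eqref{eq:diff} is equivalent to
\begin{equation}\label{eq:matrix}
\partial D=\sigma(D^2-W).
\end{equation}

\begin{lemma}
The map $\partial$ has degree $-1$ and satisfies $\partial^2=0$.
\end{lemma}

\begin{proof}
The degree is immediate from \eqref{eq:diff}. The parity of $d_{PQ}$ is that of $\mu(P)+\mu(Q)+1$, so the Leibniz rule gives
\[
\partial(D^2)=(\partial D)D-\sigma D\sigma\,\partial D=\sigma\big((D^2-W)D-D(D^2-W)\big)=0.\qedhere
\]
\end{proof}

Any two systems of weights differ by conjugating $D$ by a diagonal matrix of signed monomials. This only rescales the generators.

\subsection{Subalgebras}

Suppose that $\Omega\subset(0,\infty)^2$ contains $v'$ whenever $v\in\Omega$ and $v\geq v'\gg0$. Then the $a_{PQ}$ with $P-Q\in\Omega$ generate a sub-DGA $\A_\Omega(G)$.

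\begin{definition}
For an integer $N\geq1$, let $\A_N$ be the subalgebra given by $\Omega=(0,N]^2$. For $u\in\Lambda$ with $u\gg0$, let $\A^u$ be the subalgebra given by $\Omega=\{v\gg0:v\not\geq u\}$.
\end{definition}

If $G$ has grid number $n$, then $\A_N$ has $4pn^2N^2$ generators. We record a consequence of Theorem~\ref{thm:main} before proving it.

\begin{proposition}\label{prop:acyclic}
If $K$ is a Legendrian stabilization, then $\A_\infty$, $\A_N$ and $\A^u$ are acyclic. If the lift of $K$ to $S^3$ is a stabilization, then $\A_\infty$, $\A_N$ and the $\A^u$ with $u\in\Z^2$ become acyclic when all $x_v$ are set to zero.
\end{proposition}

\begin{proof}
A small zigzag is represented by a short horizontal edge $(P,R)$ and a short vertical edge $(R,Q)$, or the reverse. Then $\partial a_{PQ}$ is a unit. A diagram for the lift is obtained by regarding $G$ as only $\Z^2$-periodic. Identifying $\Lambda$-translates maps its algebra to that of $G$ with $x_v=0$.
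\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:mainpf}

Since $u$ and $Ne_j$ lie in $\Lambda$, all three types of algebra depend only on the order of the rows and columns. By Theorem~\ref{thm:BG} it remains to treat the two moves. Every step below uses Lemma~\ref{lem:layers}. For $\A_N$ all the intermediate algebras are finitely generated, so the resulting equivalences are tame.

\subsection{Commutation}\label{sect:comm}

By symmetry it suffices to exchange columns. Let $C$ and $C'$ be the adjacent columns, at a tiny distance $\delta$, with $C'$ on the left in $G$ and on the right in $G'$. Give all vertical edges weight $1$.

For $h$ a positive integer or $\infty$, let $F_h(C,C')$ be spanned by the pairs $(P,Q)\in C\times C'$ of markings, modulo translation, in which $P$ is higher than $Q$ by at most $h$. Its differential is
\[
(P,Q)\mapsto\pm(P^-,Q)\pm(P,Q^+),
\]
with signs as in \eqref{eq:diff}. Here $P^-$ is the next marking down, $Q^+$ is the next marking up, and pairs in the wrong order are omitted.

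This complex is acyclic. Indeed, the markings of $C'$ come in consecutive pairs $Q,Q^+$ with no marking of $C$ at an intermediate height. Since $h$ is an integer or infinite, $(P,Q)$ and $(P,Q^+)$ are both present or both absent. After filtering by the height of $P$ above the pair, they cancel. The same applies to $F_h(C',C)$.

Let $h=N$ for $\A_N$ and $h=\infty$ otherwise. The generators of $\A_\Omega(G)$ of width $\delta$ span a copy of $F_h(C,C')$. Make them the first layer, and layer the remaining generators by the sum of the coordinates of $P-Q$. By Lemma~\ref{lem:layers}, setting the first layer to zero gives an equivalent DGA $\B$. Define $\B'$ from $G'$ in the same way.

Once the generators of width $\delta$ vanish, formula \eqref{eq:diff} reads the same in $G$ and $G'$. This settles $\A_\infty$, and it exhibits $\B$ and $\B'$ as sub-DGAs of one algebra in the other cases. Put $g=Ne_1$ for $\A_N$ and $g=u$ for $\A^u$. The generators of $\B$ which do not lie in $\B'$ are the $a_{P+g,Q}$ with $(P,Q)\in F_h(C',C)$. They form a last layer isomorphic to that complex. So $\B$ is equivalent to the subalgebra on the common generators, and by symmetry so is $\B'$.

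\subsection{Inserting clusters}

We treat grid stabilization as a special case of an operation which will also produce connected sums.

A \textit{cluster} is a finite set of markings which satisfies the conditions for a planar diagram, except that one row and one column each contain a single marking. These are the \textit{row end} and the \textit{column end}. To \textit{insert} a cluster, replace an orbit of markings of the same type as the ends by tiny copies of the cluster, with the row end in the old row and the column end in the old column.

Let $G'$ be obtained from $G$ by inserting clusters, and regard the unchanged markings as one-point clusters. If $P'$ and $Q'$ lie in the clusters at $P$ and $Q$, we call $P-Q$ the \textit{limit vector} of $(P',Q')$. A generator is \textit{internal} if its limit vector is zero, and \textit{axial} if its limit vector is nonzero and lies on an axis. The internal generators generate a sub-DGA $\A^{\mathrm{int}}$. Let $\B_\Omega\subset\A_\infty(G')$ be generated by the pairs whose limit vector is at most some element of $\Omega$.

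\begin{proposition}\label{prop:cluster}
\leavevmode
\begin{enumerate}
\item If $G'$ is a grid stabilization of $G$, then $\B_\Omega$ is stably isomorphic to $\A_\Omega(G)$, tamely so if $\Omega$ is bounded.
\item For arbitrary clusters, specialize $\RR$ to $\Z_2$, and substitute the values of an augmentation of $\A^{\mathrm{int}}$ for the internal generators of $\B_\Omega$. The result is stably isomorphic to the same specialization of $\A_\Omega(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A grid stabilization has no internal generators, and in that case we give the two short edges weight $1$. We prove both parts together. Use limit vectors as the exponents in $D$, which preserves \eqref{eq:matrix}. Layer the generators by their limit vectors, in an order refining the sum of the coordinates.

\textit{The layers.} The terms of $D$ with exponent zero are constants. They make the span $V_P$ of the cluster at $P$ into a complex. Filter $V_P$ by rows. Each complete row is an acyclic two-term complex, so $V_P$ has homology of rank one. The layers with limit vector $\gg0$ are sums of the complexes $V_P\otimes V_Q^*$. We also need the following fact and its analogue for columns.

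\begin{quote}
$(*)$ Suppose that $g\in\Lambda$ and that $P-g$ and $Q$ lie in one row of $G$. The pairs with $P'-g$ strictly higher than $Q'$ span an acyclic quotient complex of $V_P\otimes V_Q^*$. Those with $P'-g$ strictly lower than $Q'$ span an acyclic subcomplex.
\end{quote}

To see this, filter by pairs of rows. The two row ends have the same height, so every pair which occurs involves a complete row and is acyclic.

\textit{Removing the axial generators.} By $(*)$ the axial layers are acyclic. The sub-DGA which they generate is therefore stably isomorphic to the ground ring, and so it has a DGA map to the ground ring. Substitute the values of this map for the axial generators. By Lemma~\ref{lem:layers} this replaces $\B_\Omega$ by an equivalent DGA $\bar\B_\Omega$. All terms of $D$ with exponent on an axis are now constants.

\textit{Reducing the matrix.} Choose a homogeneous basis of each $V_P$ consisting of a cycle $h$, elements $s_j$, and their boundaries $n_j$. In these bases the block $D_{sn}$ is the identity plus terms with nonzero exponent, so it is invertible as a formal series. Put
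\[
\hat D=D_{hh}-D_{hn}D_{sn}^{-1}D_{sh}.
\]
We claim that $\hat D$ also satisfies \eqref{eq:matrix}. On the free left module with the markings as basis, let $\nabla$ act on the basis by the matrix $\sigma D$, and extend it by the Leibniz rule. Equation \eqref{eq:matrix} says exactly that $\nabla^2=-W$. Hence the submodule spanned by the $s_j$ and the $\nabla s_j$ is preserved by $\nabla$. The quotient is free on the cycles $h$, and $\nabla$ acts on them by $\sigma\hat D$. This proves the claim.

The matrix $\hat D$ is indexed by the markings of $G$ and has no term with exponent zero. Its terms on the axes are constants, so by parity they join markings of opposite types. Along a row of $G$ they are the two edge monomials multiplied by power series $F,F'$ in $Z^{e_1}$, and \eqref{eq:matrix} gives $FF'=1$. Conjugate by the diagonal matrix with entry $F/F(0)$ at one marking of each row. This makes $F$ and $F'$ constant and leaves the vertical terms unchanged. Do the same for the columns.

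The terms of $\hat D$ on the axes are now unit multiples of the edge monomials of $G$. Using these units as weights, the other coefficients define a DGA map $\A_\Omega(G)\to\bar\B_\Omega$. The blocks $D_{hn}$ and $D_{sh}$ have no terms with exponent zero. So the linear part of this map is the inclusion of $h\otimes h^*$ in $V_P\otimes V_Q^*$, and Lemma~\ref{lem:layers} applies.

\textit{The weights.} Over $\Z_2$ there is nothing to check. For a grid stabilization, let $r$ be the row end, $k$ the column end and $c$ the third marking. If $c$ is the northeast corner, take $s=c$, $n=r+k$ and $h=r$, so that $k=n-h$. If $c$ is the southwest corner, take $s=k$, $n=c$ and $h=r-k$. The correction term in $\hat D$ does not affect an edge monomial, since no marking lies between the ends of an edge. So in both cases the weights in the old row are unchanged and those in the old column change sign. This matches the change of $n_i$ by one. Finally, the two new forward edges have limit vectors $0$ and $e_j$ for some $j$, so $|t_i|$ is unchanged.
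\end{proof}

\subsection{Grid stabilization}

It remains to compare $\B_\Omega$ with $\A_\Omega(G')$. For $\A_\infty$ they are equal. In the other cases we use the fact that no two markings of the cluster satisfy $P'\gg Q'$.

The algebra $\A^u(G')$ contains $\B_\Omega$. The additional generators have limit vectors on the boundary of $u+[0,\infty)^2$, and they are the pairs with $P'-u$ strictly below or strictly to the left of $Q'$. On either boundary ray only one of these conditions can occur. At the corner both occur, but never for the same pair. So each additional layer is a direct sum of complexes from $(*)$.

The algebra $\A_N(G')$ is contained in $\B_\Omega$. The missing generators are the pairs with $P'-Ne_1$ strictly to the right of $Q'$, or with $P'-Ne_2$ strictly above $Q'$. None has limit vector $Ne_1$ or $Ne_2$, and no pair with limit vector $(N,N)$ satisfies both conditions. So the cokernel in each layer is again a direct sum of complexes from $(*)$.

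Lemma~\ref{lem:layers} applies in both cases, and Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:compare}}\label{sect:comparepf}

In this section the ground ring is $\Z_2$, with $x_v=0$ and $t=1$. Put
\[
\lambda(v)=\min(v_1/u_1,\,v_2/u_2).
\]
The generators of $\A^u$ are the pairs with $0<\lambda(P-Q)<1$. The values of $\lambda$ on differences of markings form a discrete set.

\subsection{A Lagrangian projection adapted to the grid}

After a grid stabilization and a perturbation, we may assume that no edge has length $\frac12$ and that $P-Q$ is parallel to $u$ only when it lies in $\Z u$. The markings modulo $\Lambda$ then project to distinct meridians of $\Sigma$. Let the \textit{equator} $E$ be the image of the torus $u_1\rho_1=\frac12$. The \textit{northern} hemisphere, which contains the image of $\rho_1=0$, is uniformized by a disc with polar angle $2\pi(s_1-s_2u_1/u_2)$. Statements about rows and the northern hemisphere will also apply to columns and the southern one.

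Each row gives two radii of this disc. Inside the cap $\rho_1\leq\epsilon$, replace them by a straight segment and round the corners. Perturb to remove triple points, and adjust areas by $O(\epsilon)$ along the meridians so that the Legendrian lift closes up and still passes through the markings. This gives a generic projection $\Gamma$ of $K_G$. Up to an equivariant diffeomorphism, $\Gamma$ meets each uniformized hemisphere in an arrangement of straight segments across a round disc.

Two rows whose heights differ by $\lambda u_2$, with $0<\lambda<1$, are \textit{linked} if their markings alternate once the lower row is translated by $\lambda u$. The northern generators $b$ of $\LL^u(K)$ correspond to the $\Lambda$-orbits of linked pairs. The chord $b$ runs from the lower row to the upper one and has length $\lambda+O(\epsilon)$. We put $\lambda(b)=\lambda$.

\subsection{Strips}

A \textit{strip} $f$ is a polygon with one side on $E$ and the others on $\Gamma$. Let $w(f)=b_1\cdots b_k$ list the negative labels at its corners on crossings of $\Gamma$, read counterclockwise from the side on $E$.

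Lift the boundary of $f$ using arcs of $K$, the chords $b_i$ traversed backwards, and a path in the torus over $E$. There is a unique homotopy class of such paths for which the closed curve bounds a lift of $f$. In $\R^2$ the path runs from a marking $Q$ to a marking $P$. We write $v(f)=P-Q$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\frac{v_1(f)}{2u_1}+\frac{v_2(f)}{2u_2}=\text{area}(f)+\sum\ell(b_i).
\end{equation}
In particular only finitely many strips belong to a given pair $(P,Q)$. Let $\Phi_{PQ}\in\LL^u(K)$ be the sum of their words.

\begin{lemma}\label{lem:strips}
For small $\epsilon$, every strip has $v(f)\geq0$. If $\lambda(v(f))<1$, then $\lambda(v(f))\geq\sum\lambda(b_i)$, with equality only if $f$ is a convex region in one uniformized hemisphere.
\end{lemma}

\begin{proof}
Suppose that $f$ lies to the north of its side on $E$. Consider the component of the preimage of the northern hemisphere which contains that side. In the straight model it is a flat surface with locally convex boundary. By the Gauss--Bonnet theorem it is a disc, and it embeds as a convex region. Thus the side on $E$ subtends an angle $2\pi s$ with $0<s<1$, and $v(f)=\lambda u+se_1$ with $\lambda=\lambda(v(f))$.

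There are no crossings outside the caps. So the region contains all of the sector over this side which lies outside the cap, and this has area $s/2u_1-O(\epsilon)$. Equation \eqref{eq:stokes} gives $\lambda\geq\sum\ell(b_i)-O(\epsilon)$. If $f$ crosses $E$, it also covers a southern sector between two meridians, whose area has a positive lower bound independent of $\epsilon$. When $\lambda<1$ the number of corners is bounded. The lemma now follows from the discreteness of the values of $\lambda$.
\end{proof}

By the lemma, the strips with $\lambda(v(f))=0$ are the two regions cut from a hemisphere by a single segment. These correspond to the edges of $G$. Hence $\Phi_{PQ}=d_{PQ}$ unless $P\gg Q$.

\begin{lemma}\label{lem:chain}
If $0<\lambda(P-Q)<1$, then $\partial\Phi_{PQ}=\sum_R\Phi_{PR}\Phi_{RQ}$.
\end{lemma}

\begin{proof}
We follow the proofs of $\partial^2=0$ in \cite{C}, \cite{S} and \cite{LS}. A term on the left is a strip with a polygon attached at a corner. A term on the right is a pair of strips with a common corner on $E$. In both cases the two discs fill adjacent quadrants at the common corner, so they glue to a disc with a slit along $\Gamma$ or $E$. Close up the slit from its tip until a corner is reached on one of its sides.

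The two sides cannot reach corners at the same time. There are three cases.
\begin{enumerate}
\item The corners are at a crossing of $\Gamma$. Their negative labels are complementary and have total length $1$. Closing the slit removes both corners and leaves a strip with vector $P-Q-u$. This contradicts Lemma~\ref{lem:strips}.
\item The slit runs along $\Gamma$ and the corners are the ends of the side on $E$. The closed disc is then bounded by $E$ alone. By the convexity argument above it is a uniformized hemisphere, so $P-Q$ is $e_1$ or $e_2$. This is excluded.
\item The slit runs along $E$. It then uses up the whole side on $E$, so $P-Q$ is parallel to $u$ and lies in $\Z u$. This is also excluded.
\end{enumerate}
So each term gives a strip for $(P,Q)$ in which exactly one corner fills three quadrants.

Conversely, such a strip can be cut along either of the two strands entering its interior at that corner. Continue the cut until it meets the boundary or itself. This produces two discs with convex corners. If the cut runs along $E$ or ends on the side on $E$, both discs are strips, and we obtain a term on the right. Otherwise they are a strip $f$ and a polygon. If \eqref{eq:defect} equals $m\geq0$ for this polygon, then $v(f)=P-Q-mu$. Lemma~\ref{lem:strips} forces $m=0$, and we obtain a term on the left. The terms of the two sides therefore cancel in pairs.
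\end{proof}

\subsection{The comparison map}

By Lemma~\ref{lem:chain}, $a_{PQ}\mapsto\Phi_{PQ}$ defines a DGA map $\Phi:\A^u\to\LL^u(K)$. Layer both algebras by $\lambda$. For $\LL^u(K)$ this is a layering by \eqref{eq:defect}, and $\Phi$ is layered by Lemma~\ref{lem:strips}.

A layer of $\A^u$ is a direct sum over pairs of rows and pairs of columns. The summand for two rows is spanned by the pairs with $P-Q=\lambda u+se_1$ and $s>0$. Its differential moves $P$ one marking to the left or $Q$ one marking to the right.

If the rows are not linked, the summand is acyclic by the argument of Section~\ref{sect:comm}. If they are linked, superpose them. For each $j\geq0$ there are two generators with $2j$ markings strictly between $P$ and $Q$. For $j>0$, each of them maps to the sum of the two generators for $j-1$. So the homology has dimension one and is represented by either generator with $j=0$.

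By Lemma~\ref{lem:strips}, the linear part of $\Phi$ counts triangles in a hemisphere with one side on $E$. Two crossing segments cut out four such triangles. The two with negative label $b$ correspond to the two generators with $j=0$ for the rows of $b$. Thus the linear part sends both of these generators to $b$ and all others to zero. It is surjective with acyclic kernel, and Lemma~\ref{lem:layers} gives the stable isomorphism.

Finally suppose that $K$ is primitive, so that both gradings are computed from its lift to $S^3$. Trivialize the contact planes using $dw_1\wedge dw_2$, and let $\pi\varphi$ be the angle of the tangent line of the lift. The Maslov degree of a chord of length $\ell$, from a point with $\varphi=\varphi_0$ to one with $\varphi=\varphi_1$, is
\[
\lfloor\varphi_0+2(u_1+u_2)\ell-\varphi_1\rfloor.
\]
Passing through a cap along an edge of length $d$ increases $\varphi$ by $2d-1$. So on the arc of a marking $P=(P_1,P_2)$ we may take $\varphi=2(P_1+P_2)-\mu(P)$.

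Let $(P,Q)$ be a generator with $j=0$. Let $d$ be the length of the edge to the left of $P$, and $d'$ that of the edge to the right of $Q$. At the crossing, $\varphi_0=\varphi(Q)+d'-\frac12$ and $\varphi_1=\varphi(P)-d+\frac12$. Hence
\[
|b|=\lfloor\mu(P)-\mu(Q)-1+(d+d'-2s)\rfloor.
\]
Linking gives $s<d$, $s<d'$ and $d+d'-s<1$, so $|b|=|a_{PQ}|$. This proves Theorem~\ref{thm:compare}. \qed

\begin{corollary}\label{cor:planar}
Let $G$ be a planar diagram of a knot. The DGA over $\Z_2$ with generators $a_{PQ}$, for $P\gg Q$ in the finite set $G$, and with $\partial a_{PQ}=\sum_Rd_{PR}d_{RQ}$, is stably tame isomorphic to Chekanov's DGA of the knot.
\end{corollary}

\begin{proof}
Take $p=1$ and $u=(1,1)$, and make $G$ tiny. The knot lies in a thin neighborhood of one Legendrian arc, and this neighborhood embeds in $(\R^3,dz-y\,dx)$ preserving the contact form. Each crossing has one chord of length near $0$ and one of length near $1$. The short chords generate Chekanov's DGA, since a polygon of small area cannot cover the large region of $\Sigma-\Gamma$.

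In each layer with $\lambda$ near $0$, the pairs from a single copy of $G$ span a subcomplex. The quotient is filtered by tensor products of two complete rows taken from different copies of $G$, and these are acyclic. So the restriction of $\Phi$ still satisfies Lemma~\ref{lem:layers}.
\end{proof}

\section{Examples}\label{sect:ex}

Throughout this section we write $y=Z^{e_1/p}$ and $z=Z^{e_2/p}$.

\subsection{Grid number one}

Let $\OO=\Lambda$ and $\XX=(k/p,0)+\Lambda$ with $0<k<p$. Define $0<l<p$ by $l\equiv-kq\pmod p$. The off-diagonal entries of $D$ are
\[
f=y^k-tz^l+\cdots,\qquad g=y^{p-k}-t^{-1}z^{p-l}+\cdots,
\]
where the omitted terms are divisible by $yz$. A parity-graded augmentation is exactly a choice of coefficients for which $fg=W$.

One solution is to omit all further terms and read off the $x_v$ from the product. So the deformed algebras of these knots are never acyclic. When all $x_v$ vanish, the Newton polygon of $y^p+z^p$ forces $k=l$. For a primitive knot this happens only if $q=p-1$.

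If $q=p-1$, $p$ is odd and $\gcd(k,p)=1$, then the grading is by $\Z$, and a graded augmentation makes $f$ and $g$ homogeneous polynomials. By Theorem~\ref{thm:compare}, Licata's DGA then has an augmentation if and only if $y^p+z^p$ has a factor of degree $k$ over $\Z_2$. Two families of grid number one knots in $L(p,p-1)$ were treated directly in \cite{L2}.

\subsection{Connected sums}

Fix $r\geq2$ and a homomorphism $\deg:\GG\to\Z/2r$ which sends $1$ to $1$ and $\Lambda$ to even classes. Fix also a specialization $\RR\to\Z_2$ in which every variable with nonzero image has degree zero. Augmentations will take values in $\Z_2$ and be graded modulo $2r$. For a knot $K$ which has an augmentation, let $m(K)$ be the supremum of $\dim LH_2$ over all augmentations of $\A_\infty(K)$.

For a homomorphism $\chi:\Lambda\to\Z_2$, let $W_\chi$ be obtained from $W$ by multiplying each monomial $Z^v$ by $\chi(v)$. Call $W$ \textit{nondegenerate} if some $W_\chi$ and $W_{\chi'}$ have no common factor in $\Z_2[[y,z]]$.

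\begin{lemma}\label{lem:bound}
If $W$ is nondegenerate, then the total dimension of $LH_*$ is bounded by a constant $C(K)$ independent of the augmentation.
\end{lemma}

\begin{proof}
An augmentation turns $D$ into a matrix over $\Z_2$ with $D^2=W$. The dual of the linearized complex is the space $I$ of matrices of the same shape whose exponents are all $\gg0$, with differential $M\mapsto DM+MD$. It is a finitely generated module over the ring $S$ of power series with exponents in $\Lambda\cap[0,\infty)^2$. This ring is a direct summand of $\Z_2[[y,z]]$, so $S/(W_\chi,W_{\chi'})$ has finite dimension.

Extend $\chi$ to the markings so that $\chi(P+v)=\chi(P)+\chi(v)$. Multiplying the $(P,Q)$ coefficient by $\chi(P)-\chi(Q)$ defines a derivation $\theta$, and $D\,\theta(D)+\theta(D)\,D=W_\chi$. So left multiplication by $\theta(D)$ is an $S$-linear null-homotopy of $W_\chi$ on $I$. The same holds for $\chi'$.

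It follows that the total Koszul complex of $W_\chi,W_{\chi'}$ on $I$ has homology $H(I)^{\oplus4}$. Its dimension is at most that of the Koszul homology of the underlying module of $I$. The latter is finite and does not depend on $D$.
\end{proof}

Let $J$ and $J'$ be Chekanov's two Legendrian twist knots \cite{C}. They are smoothly isotopic and have $tb=1$ and rotation number $0$. Both have $\Z$-graded augmentations. The DGA of $J'$ has generators only in degrees $0$ and $1$. The DGA of $J$ also has one generator in each of the degrees $\pm2$, and it has a linearization in which both survive. The knots become Legendrian isotopic after one stabilization of either sign \cite{ENV}.

\begin{proposition}\label{prop:sums}
Suppose that $W$ is nondegenerate and $\A_\infty(K)$ has an augmentation. If $M>2C(K)$, then $m$ takes distinct values on the knots
\[
K_i=K\#J^{\#Mi}\#J'^{\,\#M(n-i)},\qquad1\leq i\leq n.
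\]
\end{proposition}

\begin{proof}
Choose a planar diagram of $J$ with a marking of $\OO$ in its southwest corner, and delete that marking to get a cluster. Insert this cluster at a marking of $\XX$, drawn as a northeast corner of a front. The effect is to place $J$ above the front and join the two by one crossing, which is the Legendrian connected sum with $J$.

First insert the cluster in a small square unknot, whose planar algebra has one generator, of degree $1$, and zero differential. Apply Proposition~\ref{prop:cluster} with $\Omega=(0,\frac12]^2$ and use Corollary~\ref{cor:planar}. Every augmentation of the internal algebra extends to the algebra of $J$, and the quotient of the two linearized complexes has homology only in degree $1$. Since $2r\geq4$, the two complexes have the same homology in degree $2$. So the maximum of $\dim LH_2$ for the cluster is a number $c\in\{1,2\}$. For the cluster of $J'$ the maximum is $0$.

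Now stabilize a grid diagram of $K$ until it has enough markings, and insert $Mn$ clusters to obtain $K_i$. The algebra $\A^{\mathrm{int}}$ is the free product of the algebras of the clusters. By Proposition~\ref{prop:cluster}, each of its augmentations extends to $\A_\infty(K_i)$. Moreover, for any extension the quotient of the linearized complexes computes a linearized homology of $K$. The long exact sequence and Lemma~\ref{lem:bound} give $|m(K_i)-cMi|\leq C(K)$.
\end{proof}

The $K_i$ are smoothly isotopic and have the same classical invariants. To prove Theorem~\ref{thm:examples} it remains to choose $K$.

\subsection{Knots with Legendrian isotopic lifts}

Exchanging the two coordinates replaces $q$ by its inverse modulo $p$. The inverse of $p-2$ is $(p-1)/2$, which is at most $p-3$ when $p\geq5$. So in the first case of Theorem~\ref{thm:examples} we may assume that $l=p-q\geq3$.

Let $K$ be the grid number one knot with $k=1$, which is primitive. The lattice $\Lambda$ has basis $v=(1,q)/p$ and $e_2$, and $e_1=pv-qe_2$. So we may take $r=l-1$ and $\deg[v]=2$. Then $x_v$ has degree zero, and so does $t$, since $\nu=e_1+e_2-v$. Set $x_v=1$ and the other parameters to zero, so that
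\[
W=y^p+z^p+yz^q.
\]
Two of the $W_\chi$ are $qy^p+z^p$ and $py^p+yz^q$. If $q$ is even, then $p$ is odd and they are plainly coprime. If $q$ is odd, the first splits into factors $y-\zeta z$ with $\zeta\neq0$, and none of these divides the second because $q+1<p$. Thus $W$ is nondegenerate.

Substituting $y=z^l\eta$ gives
\[
W=z^p\big(1+\eta+z^{p(l-1)}\eta^p\big).
\]
By Hensel's lemma the second factor has a root $\eta=1+\cdots$ which is a power series in $z^{p(l-1)}$, a monomial of degree zero. Hence $f=y\eta^{-1}+z^l$ divides $W$, and $f$ and $g=W/f$ define a graded augmentation. Proposition~\ref{prop:sums} now distinguishes the $K_i$.

The front of the lift $\widetilde K$ is a staircase without cusps, which straightens to a line of slope $-l$ on $\R^2/\Z^2$. So $\widetilde K$ is an unknot with $tb=-l<-1$, and by \cite{EF} it is a stabilization. The lift of $K_i$ is
\[
\widetilde K\#J^{\#pMi}\#J'^{\,\#pM(n-i)}.
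\]
A stabilization can be moved from one summand to another \cite{EH}. Moving it to each copy of $J$ in turn converts that copy to $J'$. So the lifts are all Legendrian isotopic, which proves the first case of Theorem~\ref{thm:examples}. By Proposition~\ref{prop:acyclic}, every $\A_\infty(K_i)$ becomes acyclic when the parameters vanish.

\subsection{Knots with acyclic low-energy algebras}

Now let $p=qq'-1$ as in the second case. Rescale the plane by $p$, so that $\Lambda$ has basis $v=(1,q)$ and $v'=(q',1)$, with $e_1=qv'-v$ and $e_2=q'v-v'$. For a tiny $\delta$, let $K$ be given by the orbits of the markings
\[
\begin{array}{lll}
X_1=(1,0),&X_2=(\delta,2\delta),&X_3=(2\delta,\delta),\\
O_1=(0,\delta),&O_2=(\delta,0),&O_3=(2\delta,1+2\delta).
\end{array}
\]
This is a knot with $\nu=3e_1+2e_2-v-v'$. It is primitive because $\gcd(1+q',p)=\gcd(1+q',1+q)=1$.

\subsubsection{An augmentation}

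Since $q$ and $q'$ are even, we may take $r=2$ and $\deg[v]=\deg[v']=2$. Then $x_v$, $x_{v'}$ and $t$ have degree zero. Take
\[
W=y^p+z^p+yz^q+y^{q'}z.
\]
Two of the $W_\chi$ are $y(y^{p-1}+z^q)$ and $z(z^{p-1}+y^{q'})$. Their Newton polygons have different slopes, so $W$ is nondegenerate.

Apply Hensel's lemma as before, once with $y=z^{p-q}\eta$ and once with $z=y^{p-q'}\eta$. This gives factorizations $W=fg=f'g'$, homogeneous for our grading, such that modulo $yz$
\[
f\equiv y+z^{p-q},\quad g\equiv y^{p-1}+z^q,\quad f'\equiv y^{q'}+z^{p-1},\quad g'\equiv y^{p-q'}+z.
\]
Write $f=f_1+f_2$ and $f'=f_1'+f_2'$, where $f_2=z^{p-q}$ and $f_2'=z^{p-1}$. Suppressing $\delta$ in the exponents, let the two off-diagonal blocks of $D$ be
\[
D_{\XX\OO}=\begin{pmatrix}f_2&f_1&f_2f_1'\\1&1&f_1'\\1&1&f_2'\end{pmatrix},\qquad
D_{\OO\XX}=\begin{pmatrix}g&f_1g+f_1'g'&f_1'g'\\g&f_2g&0\\0&g'&g'\end{pmatrix}.
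\]
Their product is $W$ times the identity, so $D^2=W$.

We must check the terms which are not divisible by $yz$. Nearby rows are ordered $\{X_1,O_2\}<\{X_3,O_1\}<\{X_2,O_3\}$, and nearby columns are ordered $\{X_1,O_1\}<\{X_2,O_2\}<\{X_3,O_3\}$. At $z=0$ the $(P,Q)$ entry must vanish if the row of $P$ comes first, must be the edge monomial if the rows agree, and is unrestricted otherwise. The same rule applies to columns at $y=0$. All eighteen entries satisfy these conditions.

With $\mu(O_1)=\mu(O_2)=0$, $\mu(X_j)=1$ and $\mu(O_3)=2$, every coefficient in $D_{\XX\OO}$ has degree zero. The same then holds for $D_{\OO\XX}=WD_{\XX\OO}^{-1}$. So this is a graded augmentation, and Proposition~\ref{prop:sums} distinguishes the $K_i$.

\subsubsection{Acyclicity}

Write $(P,Q)$ for $a_{PQ}$ and work modulo two with $t=1$. Since $p>2q+1$ and $p>2q'+1$, listing the markings in the relevant rectangles gives
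\begin{align*}
\partial(X_1,X_1-v)&=(O_2,X_1-v)+x_v,\\
\partial(X_3,X_1-v)&=1+(X_3,O_2)\,(O_2,X_1-v),\\
\partial(O_3,O_3-v')&=(O_3,X_2)+x_{v'},\\
\partial(O_3,O_1)&=1+(O_3,X_2)\,(X_2,O_1).
\end{align*}
The generators $(X_3,O_2)$ and $(X_2,O_1)$ are cycles. The generators on the left of the second and fourth lines have width $2\delta$, so they lie in every $\A^u$.

Set the parameters to zero. If $v\not\geq u$, the first two lines show that $1$ is a boundary in $\A^u$. If $v'\not\geq u$, the last two lines show the same. One of these always holds, since otherwise $u=(1,1)$, which is not in $\Lambda$.

The four equations can be kept unchanged for $K_i$. They involve no edge in the column of $X_2$ and $O_2$. That column has period $p$, and the translates of the four rectangles cover a length of at most $q+q'+2\delta<p$ in each period. Choose an uncovered point. Split the column into two very close columns, joined by a short row at that point, so that the front acquires a northeast and a southwest corner. This does not change the Legendrian type. Perform all the grid stabilizations and insertions at the new markings. No marking enters or leaves any of the four rectangles.

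Thus $\A^u(K_i)$ is acyclic under the specialization of Theorem~\ref{thm:compare}, and so is $\LL^u(K_i)$, for every $u$. This completes the proof of Theorem~\ref{thm:examples}. \qed

\end{document}
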